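\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}

\title{Basic pregeometries, crowns and linear codes}
\author{Claude}
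\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite pregeometry of rank $k$ whose rank 2 truncations are connected, and let $G\leq\Aut\Gamma$ be transitive on each type. We call $(\Gamma,G)$ $r$-basic if no proper normal quotient has more than $r$ non-trivial types. Giudici, Li, Pearce and Praeger described the case $r=1$. For every $r<k$ we determine exactly which groups occur in $r$-basic pairs, and we decompose $\Gamma$ as a direct sum after removing at most $r$ types. If $k>2r$, then $G$ is a crown-based power, it acts quasiprimitively on each type of each summand, and the summands are arranged according to a graph or a linear code. For flag-transitive groups we deduce that either $G$ is faithful and quasiprimitive on some type, or a proper normal quotient retains at least half of the types, or $(\Gamma,G)$ lies in one explicit rank 3 family built from $\GL(3,2)$.
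\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The incidence geometries of Tits and Buekenhout were designed to give geometric descriptions of simple groups. Giudici, Li, Pearce and Praeger \cite{GLPP} approached them from the other side. They began with a large family of pregeometries closed under quotients, and asked what can be said about the members which cannot usefully be reduced any further. Their model was the normal quotient method for locally $s$-arc transitive graphs \cite{GLP}.

Let $\mathcal G$ be the family of pairs $(\Gamma,G)$ in which $\Gamma$ is a finite pregeometry with connected rank 2 truncations, and $G\leq\Aut\Gamma$ is transitive on the set $X_i$ of elements of type $i$, for every $i$ in the type set $I$. We always assume that $|X_i|\geq2$ for all $i$; this loses nothing (see Subsection~\ref{pregeoms}). In the quotient of $\Gamma$ by a normal subgroup $N$, each type on which $N$ is transitive collapses to a point. The number of types which do not collapse is the \emph{effective rank} of the quotient.

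The meaning of `basic' depends on how much collapse one is prepared to accept. In \cite{GLPP} a normal quotient counts as non-degenerate as soon as two types survive. For a pregeometry of large rank, such a quotient may retain very little of the original. We therefore allow an arbitrary threshold. For $0\leq r<k$, a pair $(\Gamma,G)\in\mathcal G$ of rank $k$ is \emph{$r$-basic} if all its proper normal quotients have effective rank at most $r$. The $0$-basic pairs form the class $\mathcal Q$ of pairs in which $G$ is faithful and quasiprimitive on every $X_i$. The $1$-basic pairs are the normal-basic pairs of \cite{GLPP}. The condition becomes weaker as $r$ grows, and for $r=k-1$ it says only that every proper normal quotient loses a type.

The structure theorem \cite[Theorem 1.2]{GLPP} says that a $1$-basic pregeometry either is complete multipartite, or gives a member of $\mathcal Q$ after at most two types are deleted. The sequel \cite{GPP} constructs flag-transitive members of $\mathcal Q$ of unbounded rank. We know of no earlier structure theorem for $r\geq2$. Here we treat every $r$, determine the groups, and prove a converse. We also show that flag-transitivity eliminates almost all of the exceptional cases.

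\smallskip\noindent
{\bf Some notation:}\quad
The \emph{label} $\M(i)$ of a type $i$ is the set of minimal normal subgroups of $G$ that are transitive on $X_i$. Let $I_0$ be the set of types with empty label. Partition the other types into sets $I_1,\ldots,I_\ell$ according to their labels, and let $\Gamma_j$ be the $I_j$-truncation of $\Gamma$. The complete multipartite pregeometry with $k$ types of size $m$ is denoted by $\Gamma(k,m)$.

Two minimal normal subgroups of a finite group $G$ are \emph{equivalent} if some isomorphism between them matches the two conjugation actions of $G$ up to inner automorphisms (see Subsection~\ref{minnormal}). An equivalence class $\C$ generates a subgroup isomorphic to $A^n$ for some $n$, where $A\in\C$. For $d\geq1$ put
\[
\lambda_\C(d)=
\begin{cases}
\max\{d,\lceil nd/2\rceil\}&\text{if $A$ is nonabelian,}\\
\nu_q(n,d)&\text{if $A$ is abelian and $\End_G(A)=\F_q$,}
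\end{cases}
\]
where $\nu_q(n,d)$ is the least length of a linear code over $\F_q$ with dimension $n$ and minimum distance at least $d$. Let $\lambda_G(d)=\sum_\C\lambda_\C(d)$. We write $\Phi(G)$ for the Frattini subgroup of $G$.

\begin{theorem}\label{generalthm}
Let $0\leq r<k$. A finite group $G\neq1$ occurs in an $r$-basic pair of rank $k$ if and only if
\[
\Phi(G)=1\qquad\text{and}\qquad\lambda_G(k-r)\leq k.
\]
Moreover, the following hold for every such pair $(\Gamma,G)$.
\begin{itemize}
\item[(a)] $|I_0|\leq k-\lambda_G(k-r)\leq r$, and the $(I\setminus I_0)$-truncation of $\Gamma$ is $\Gamma_1\oplus\cdots\oplus\Gamma_\ell$.
\item[(b)] If no rank $2$ truncation of $\Gamma$ is complete bipartite, then $G$ is faithful and quasiprimitive on at least $k-r$ of the $X_i$.
\end{itemize}
\end{theorem}

When $k>2r$ there is room for only one equivalence class. For a primitive group $L$ with a unique minimal normal subgroup $A$, the \emph{crown-based power} $L_n$ is the group
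\[
L_n=\{(x_1,\ldots,x_n)\in L^n\mid Ax_1=\cdots=Ax_n\}.
\]
Its socle is $A^n=N_1\times\cdots\times N_n$, where $N_a$ is the $a$th copy of $A$.

\begin{theorem}\label{structurethm}
Let $(\Gamma,G)\in\mathcal G$ be $r$-basic of rank $k\geq2r$. If $k=2r$, assume that $\Gamma$ is not a direct sum of two pregeometries of rank $r$. Then $G\cong L_n$ for some $L$, $A$ and $n$ as above, $(\Gamma_j,G^{\Gamma_j})\in\mathcal Q$ for $1\leq j\leq\ell$, and exactly one of the following holds.
\begin{itemize}
\item[(i)] $n=1$, $\ell=1$, and $G$ is faithful and quasiprimitive on at least $k-r$ of the $X_i$.
\item[(ii)] $n=2$, $A$ is nonabelian, $\ell\leq3$, and $G$ is faithful and quasiprimitive on at least $\max\{1,k-2r\}$ of the $X_i$.
\item[(iii)] $n\geq3$ and $A$ is nonabelian. Each label has at most two members, each pair $\{N_a,N_b\}$ with $a\neq b$ is a label, and $k\leq nr/(n-2)\leq3r$.
\item[(iv)] $n\geq2$, $A$ is abelian, and $|X_i|=|A|$ for $i\notin I_0$. The sets $\{i\mid N\in\M(i)\}$, for $N$ minimal normal in $G$, are the supports of the non-zero words of a linear code over $\F_q=\End_G(A)$ with length $k$, dimension $n$ and minimum distance at least $k-r$. In particular $n\leq r+1$ and $k\leq(q+1)r$.
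\end{itemize}
Conversely, fix $L$ and $n\geq2$. If $A$ is nonabelian, then any $k$ subsets of $\{N_1,\ldots,N_n\}$ of size at most two, covering each $N_a$ at least $k-r$ times, are the labels of an $r$-basic pair $(\Gamma,L_n)$. If $A$ is abelian, then every code as in {\rm(iv)} arises from an $r$-basic pair $(\Gamma,L_n)$.
\end{theorem}

The bounds $k-r$, $k-2r$, $3r$ and $(q+1)r$ are attained for every $r\geq1$, and the extra assumption for $k=2r$ is necessary (Example~\ref{sharp}). Putting $r=1$ recovers \cite[Theorem 1.2]{GLPP} and identifies the groups in it; see Corollary~\ref{ronecor}. Even for $r=1$, Theorem~\ref{generalthm} adds to \cite{GLPP}, since it determines the groups that occur in rank 2.

In cases (iii) and (iv) there is no type on which $G$ is faithful and quasiprimitive. Our last theorem finds all the flag-transitive pairs in these cases when $k>2r$. It is the only one of the three that depends on the classification of the finite simple groups.

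\begin{theorem}\label{flagthm}
Let $(\Gamma,G)\in\mathcal G$ be $r$-basic of rank $k>2r$, and suppose that $G$ is flag-transitive. Then either case {\rm(i)} or {\rm(ii)} of Theorem~{\rm\ref{structurethm}} holds, or $(k,r)=(3,1)$ and
\[
\Gamma=\Gamma(3,8^s),\qquad G\cong(V\oplus V)\rtimes(\GL(3,2)\wr P),
\]
where $s\geq1$, $P\leq\Sym(s)$ is transitive, and $V=(\F_2^3)^s$ is the natural module for the wreath product. Every such $s$ and $P$ occurs.
\end{theorem}

Taking $r=\lceil k/2\rceil-1$ gives a statement about all flag-transitive pairs in $\mathcal G$. Apart from the family just displayed, \emph{either $G$ is faithful and quasiprimitive on some type, or some proper normal quotient has effective rank at least $k/2$.} By Example~\ref{sharp}, `at least' cannot be replaced by `more than'.

Several of our tools come from earlier work. The passage from kernels to complete incidence, and the comparison of orders of commuting normal subgroups, are taken from \cite{GLP,GLPP}. The use of Schur's Lemma in case (iv) extends \cite[Lemma 5.7 and Example 5.8]{GLPP}, which in our language concern codes of dimension two. The link between codes and subdirect products of groups of prime order is familiar; see for example \cite{CJR}. Crown-based powers are due to Dalla Volta and Lucchini \cite{DL}, and our equivalence relation is that of Jim\'enez-Seral and Lafuente \cite{JL}, restricted to minimal normal subgroups. The exceptional role of $\GL(3,2)\wr P$ among affine groups is known from work of Baumeister \cite{Bau} and Byott \cite{Byo}.

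\subsection{Outline of the paper}
Section~\ref{prelim} contains definitions and some facts about minimal normal subgroups. In Section~\ref{rbasic} we study labels, construct actions with prescribed labels, and prove Theorem~\ref{generalthm}. Theorem~\ref{structurethm} is proved in Section~\ref{largerank}. In Section~\ref{flagsect} we examine its last two cases for flag-transitive groups, and deduce Theorem~\ref{flagthm}.

\section{Preliminaries}\label{prelim}

All groups and sets are finite. Groups act on the right, and isomorphisms are composed from left to right. We write $G^Y$ for the group induced by $G$ on $Y$.

\subsection{Pregeometries and their quotients}\label{pregeoms}
A \emph{pregeometry} $\Gamma$ of \emph{rank} $k=|I|$ is a disjoint union of non-empty sets $X_i$, for $i\in I$, with a reflexive symmetric \emph{incidence} relation under which distinct elements of the same $X_i$ are never incident. Automorphisms preserve incidence and each $X_i$. For $J\subseteq I$, the \emph{$J$-truncation} is the pregeometry induced on $\bigcup_{i\in J}X_i$. It is \emph{connected} if its incidence graph is connected. The \emph{direct sum} $\Gamma\oplus\Gamma'$ is the disjoint union of $\Gamma$ and $\Gamma'$, with disjoint type sets, in which each element of $\Gamma$ is made incident with each element of $\Gamma'$. A \emph{flag} is a set of pairwise incident elements. A group is \emph{flag-transitive} if any two flags with the same set of types lie in the same orbit.

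Let $N\unlhd G\leq\Aut\Gamma$. The elements of the \emph{normal quotient} $\Gamma_{/N}$ are the $N$-orbits, two of them being incident if they contain incident elements. This quotient is \emph{proper} if $N\neq1$. Its effective rank is the number of $X_i$ on which $N$ is intransitive. A permutation group is \emph{quasiprimitive} if all its non-trivial normal subgroups are transitive.

If the rank 2 truncations are connected, then a type with only one element is a direct summand $\Gamma(1,1)$. Deleting it changes neither $G$ nor the effective rank of any quotient. This justifies our convention that $|X_i|\geq2$.

\begin{lemma}[{\cite[Lemma 3.1]{GLPP}}]\label{complete}
Let $(\Gamma,G)\in\mathcal G$, and suppose that $N\unlhd G$ is trivial on $X_j$ and transitive on $X_i$. Then the $\{i,j\}$-truncation is complete bipartite.
\end{lemma}
\begin{proof}
By connectivity, each $x\in X_j$ is incident with some $y\in X_i$. It is therefore incident with every element of $y^N=X_i$.
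\end{proof}

\subsection{Minimal normal subgroups}\label{minnormal}
Write $c_g$ for conjugation by $g\in G$ on any normal subgroup of $G$. Minimal normal subgroups $N$ and $M$ are \emph{equivalent} if there is an isomorphism $\varphi:N\to M$ such that
\begin{equation}\label{equiv}
\varphi^{-1}c_g\varphi\equiv c_g\pmod{\Inn(M)}\qquad\text{for all }g\in G.
\end{equation}
This is an equivalence relation. For abelian subgroups it is isomorphism of $G$-modules.

Recall that the centraliser of a transitive permutation group is semiregular \cite[Theorem 4.2A]{DM}. Hence two commuting transitive groups are regular, and each is the full centraliser of the other.

\begin{lemma}\label{twonormal}
Let $G$ act on a set $Y$ with $|Y|\geq2$. Let $N,M$ be distinct minimal normal subgroups of $G$, with $N$ transitive on $Y$.
\begin{itemize}
\item[(a)] If $|M|\geq|N|$, then $M$ is trivial or transitive on $Y$.
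\item[(b)] Suppose that $M$ is transitive. Then $N$ and $M$ are equivalent, and both are faithful and regular on $Y$. There are isomorphisms $\varphi_y:N\to M$, for $y\in Y$, such that
\[
\varphi_{y^g}=c_g^{-1}\varphi_yc_g\qquad\text{for all }y\in Y,\ g\in G.
\]
\item[(c)] If $N$ is nonabelian, then at most two minimal normal subgroups of $G$ are transitive on $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
A minimal normal subgroup acts either trivially or faithfully, and $M$ commutes with $N$. So if $M$ acts non-trivially, then it is faithful and semiregular, and $|M|\leq|Y|\leq|N|$. This gives (a).

In (b) both groups are regular. The stabiliser of $y$ in $N\times M$ has order $|N|=|M|$ and meets both factors trivially, so it is the graph of an isomorphism $\varphi_y$. Conjugating this stabiliser by $g$ gives the displayed formula. With $\varphi=\varphi_y$, the congruence \eqref{equiv} now holds for $g\in G_y$. It also holds for $g\in N$, and hence for all $g\in G=NG_y$.

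For (c), suppose that $M$ and a third minimal normal subgroup $M'$ are transitive. Both induce the centraliser of $N^Y$, and they commute. Hence $M$ is abelian, whereas $M\cong N$ by (b).
\end{proof}

Let $\C$ be an equivalence class, with $A\in\C$ and $W=\langle\C\rangle\cong A^n$. If $A$ is nonabelian then $\C$ has exactly $n$ members. If $A$ is abelian, we identify $W$ with the $G$-module $A^n$, written additively. By Schur's Lemma $\End_G(A)$ is a field $\F_q$. The members of $\C$ are the irreducible submodules of $W$, namely
\[
N(u)=\{(u_1a,\ldots,u_na)\mid a\in A\},\qquad 0\neq u\in\F_q^n.
\]
The $G$-homomorphisms $W\to A$ are the maps $f_v:(a_1,\ldots,a_n)\mapsto\sum_b v_ba_b$ for $v\in\F_q^n$. Thus
\begin{equation}\label{dot}
N(u)\leq\ker f_v\quad\text{if and only if}\quad u\cdot v=0.
\end{equation}

\subsection{Crown-based powers}\label{crowns}
We use Gasch\"utz's theorem that, if $\Phi(G)=1$, then every abelian normal subgroup of $G$ has a complement \cite[III.4.4]{Hup}. The next lemma is standard in the theory of crowns (compare \cite{DL}); we give a proof using our definitions.

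\begin{lemma}\label{crownlem}
Suppose that $G\neq1$, that $\Phi(G)=1$, and that all minimal normal subgroups of $G$ are equivalent. Then $G\cong L_n$ for some $n$ and some primitive group $L$ with a unique minimal normal subgroup.
\end{lemma}
\begin{proof}
Let $W\cong A^n$ be the socle of $G$. If $A$ is abelian, write $G=W\rtimes H$. The subgroup $C_H(A)=C_H(W)$ is normal in $G$ and meets the socle trivially, so it is trivial. Thus $H$ is faithful and irreducible on $A$, and $G\cong L_n$ for the affine primitive group $L=A\rtimes H$.

Suppose that $A$ is nonabelian. Identify the minimal normal subgroups $N_1,\ldots,N_n$ with $A$ by isomorphisms satisfying \eqref{equiv}, and identify $A$ with $\Inn(A)$. Conjugation on $N_a$ gives a homomorphism $\theta_a:G\to\Aut(A)$. These homomorphisms agree modulo $A$ and their images contain $A$, so they have a common image $L$. Now $A$ is the unique minimal normal subgroup of $L$. It is not nilpotent, so some maximal subgroup of $L$ does not contain it, and $L$ is primitive. The map $(\theta_1,\ldots,\theta_n):G\to L_n$ takes $W$ isomorphically onto $A^n$, and so is injective. It is surjective modulo $A^n$, and hence surjective.
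\end{proof}

We shall also need the following consequence of the definition of $L_n$. If $K\unlhd L_n$ is properly contained in $A^n$, then $|A^n:K|=|A|^e$ for some $e\geq1$, and $L_n/K\cong L_e$ with socle $A^n/K$. Indeed, if $A$ is nonabelian then $K$ is a product of some of the $N_a$, and if $A$ is abelian then $A^n/K\cong A^e$ as modules.

\section{$r$-basic pregeometries}\label{rbasic}

\subsection{Labels and supports}
Let $(\Gamma,G)\in\mathcal G$ have rank $k$. For a minimal normal subgroup $N$ of $G$ put
\[
\supp(N)=\{i\in I\mid N\in\M(i)\}.
\]
The pair is $r$-basic if and only if $|\supp(N)|\geq k-r$ for every such $N$. Since $|X_i|\geq2$, the group $G$ is faithful and quasiprimitive on $X_i$ if and only if $\M(i)$ contains all the minimal normal subgroups. By Lemma~\ref{twonormal}(b), each non-empty label lies in a single equivalence class.

\begin{lemma}\label{sumlem}
If $\M(i)$ and $\M(j)$ are distinct and non-empty, then the $\{i,j\}$-truncation is complete bipartite.
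\end{lemma}
\begin{proof}
The members of $\M(i)$ have a common order $m_i$, and those of $\M(j)$ have a common order $m_j$. If $m_i\neq m_j$ then the labels are disjoint. So, interchanging $i$ and $j$ if necessary, we may assume that $m_i\geq m_j$ and that there exists $M\in\M(i)\setminus\M(j)$. By Lemma~\ref{twonormal}(a), $M$ is trivial on $X_j$. Now apply Lemma~\ref{complete}.
\end{proof}

\begin{lemma}\label{abelianlabel}
Suppose that $\M(i)$ meets a class $\C$ of abelian subgroups, and let $W=\langle\C\rangle=A^n$. Then $|X_i|=|A|$, and there is a non-zero $v_i\in\F_q^n$ such that $W$ has kernel $\ker f_{v_i}$ on $X_i$ and
\[
\M(i)=\{N(u)\mid u\cdot v_i\neq0\}.
\]
\end{lemma}
\begin{proof}
Let $K$ be the kernel of $W$ on $X_i$, and let $N\in\M(i)$. The transitive abelian group $W/K$ is regular, so $W=K\times N$. Hence $W/K\cong A$ as $G$-modules, and $K=\ker f_{v_i}$ for some $v_i\neq0$. A member of $\C$ is transitive exactly when it is not contained in $K$. The result follows from \eqref{dot}.
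\end{proof}

\subsection{Actions with prescribed labels}
All the labels permitted by Lemmas~\ref{twonormal} and~\ref{abelianlabel} can be realised.

\begin{constr}\label{actions}
Let $G\neq1$ with $\Phi(G)=1$. Each of the following is a transitive $G$-set of size at least two.
\begin{itemize}
\item[(a)] Let $W=A^n$ be generated by an abelian class, let $H$ be a complement to $W$, and let $0\neq v\in\F_q^n$. Take the cosets of $(\ker f_v)H$. Here $W$ is transitive with kernel $\ker f_v$, so the label is $\{N(u)\mid u\cdot v\neq0\}$.
\item[(b)] Let $N$ be a nonabelian minimal normal subgroup. Its image in $G/C_G(N)$ is not nilpotent, so some maximal subgroup of $G$ contains $C_G(N)$ but not $N$. Take the cosets of this subgroup. The label is $\{N\}$.
\item[(c)] Let $N,M$ be distinct equivalent nonabelian minimal normal subgroups. Identifying both with a group $A$ by means of \eqref{equiv}, we obtain homomorphisms $\theta_1,\theta_2:G\to\Aut(A)$ that agree modulo $\Inn(A)$. Let $g\in G$ act on $\Inn(A)$ by $x\mapsto\theta_1(g)^{-1}x\,\theta_2(g)$. Both $N$ and $M$ are regular, so the label is $\{N,M\}$ by Lemma~\ref{twonormal}(c).
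\item[(d)] If $G$ is not simple, take the regular action. The label is empty.
\end{itemize}
Choose $k$ of these $G$-sets, with repetitions allowed, and let $\Gamma$ be the complete multipartite pregeometry having them as its types. Suppose that every minimal normal subgroup lies in at least $k-r\geq1$ of the labels. Then $G$ is faithful on $\Gamma$, and $(\Gamma,G)$ is an $r$-basic pair in $\mathcal G$.
\end{constr}

\subsection{Proof of Theorem \ref{generalthm}}
Put $d=k-r$, and suppose first that $(\Gamma,G)$ is $r$-basic of rank $k$. Each minimal normal subgroup $N$ is transitive on some $X_i$. For $x\in X_i$ we have $G=NG_x$ and $G_x\neq G$, so $N\not\leq\Phi(G)$. Hence $\Phi(G)=1$.

For each class $\C$, let $J_\C$ be the set of types whose labels meet $\C$. These sets partition $I\setminus I_0$, and each has size at least $d$. If $\C$ is nonabelian, then counting the pairs $(N,i)$ with $N\in\C\cap\M(i)$ gives $nd\leq2|J_\C|$, by Lemma~\ref{twonormal}(c). If $\C$ is abelian, then by Lemma~\ref{abelianlabel} the linear map
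\[
u\longmapsto(u\cdot v_i)_{i\in J_\C}
\]
sends each non-zero $u\in\F_q^n$ to a word with support $\supp(N(u))$. Its image is therefore a code of dimension $n$ and minimum distance at least $d$. In both cases $|J_\C|\geq\lambda_\C(d)$, and so
\[
k-|I_0|\geq\lambda_G(d)\geq d.
\]
This proves the necessity of the two conditions, and the inequalities in (a). The decomposition in (a) follows from Lemma~\ref{sumlem}. In the situation of (b), that lemma forces $\ell=1$. The unique non-empty label then contains every minimal normal subgroup, which proves (b).

Conversely, suppose that $\Phi(G)=1$ and $\lambda_G(d)\leq k$. For each class $\C$ we choose $\lambda_\C(d)$ actions from Construction~\ref{actions} whose labels cover each member of $\C$ at least $d$ times.

If $\C$ is abelian, use (a), with $v$ running over the columns of a generator matrix of a code attaining $\nu_q(n,d)$. These columns are non-zero because the length is minimal. If $\C$ is nonabelian and $n=1$, use $d$ copies of (b). If $\C=\{N_1,\ldots,N_n\}$ is nonabelian and $n\geq2$, write the sequence $N_1,\ldots,N_n$ out $d$ times in succession, and append $N_1$ if $nd$ is odd. Cut the result into $\lceil nd/2\rceil$ consecutive pairs, and apply (c) to each pair.

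This gives $\lambda_G(d)$ actions in all. Repeating one of them until there are $k$, we obtain an $r$-basic pair of rank $k$.\qed

\section{$r$-basic pregeometries of rank at least $2r$}\label{largerank}

We first show that, for a crown-based power, a non-empty label determines the kernel of the action.

\begin{lemma}\label{kernels}
Let $(\Gamma,G)\in\mathcal G$ with $G=L_n$, and let $1\leq j\leq\ell$. Let $K_j$ be the subgroup generated by the minimal normal subgroups outside the common label of the types in $I_j$. Then for all $i\in I_j$, the kernel of $G$ on $X_i$ is $K_j$ and $G^{X_i}$ is quasiprimitive. Moreover $G/K_j\cong L_2$ if $A$ is nonabelian and the label has two members, and $G/K_j\cong L$ otherwise.
\end{lemma}
\begin{proof}
All minimal normal subgroups have order $|A|$, so $K_j$ is trivial on $X_i$ by Lemma~\ref{twonormal}(a). If $A$ is nonabelian, then $K_j$ is the product of all but one or two of the $N_a$, by Lemma~\ref{twonormal}(c). If $A$ is abelian, then $K_j=\ker f_{v_i}$ by Lemma~\ref{abelianlabel}. By the remark ending Subsection~\ref{crowns}, $G/K_j$ is as stated, and its minimal normal subgroups are the images of the members of $\M(i)$. These are transitive on $X_i$, so $G/K_j$ is faithful and quasiprimitive.
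\end{proof}

\begin{proof}[Proof of Theorem \ref{structurethm}]
Suppose that minimal normal subgroups $M,N$ have disjoint supports. Both supports have size at least $k-r\geq k/2$. So $k=2r$, and they partition $I$ into two sets of size $r$. The types in $\supp(M)$ have labels containing $M$, while those in $\supp(N)$ have non-empty labels not containing $M$. By Lemma~\ref{sumlem}, $\Gamma$ is a direct sum of two pregeometries of rank $r$, contrary to assumption.

Thus any two supports meet, and all minimal normal subgroups are equivalent by Lemma~\ref{twonormal}(b). Theorem~\ref{generalthm} and Lemma~\ref{crownlem} give $G\cong L_n$, and Lemma~\ref{kernels} gives $(\Gamma_j,G^{\Gamma_j})\in\mathcal Q$.

If $n=1$, then $G$ is faithful and quasiprimitive on the types in $\supp(N_1)$, and (i) holds. Suppose that $n\geq2$ and $A$ is nonabelian. If $n=2$, there are only three possible non-empty labels. The set $\supp(N_1)\cap\supp(N_2)$ is non-empty and has size at least $k-2r$, so (ii) holds. If $n\geq3$, each pair $\{N_a,N_b\}$ lies in a label, and equals that label by Lemma~\ref{twonormal}(c). Also $n(k-r)\leq2k$ by Theorem~\ref{generalthm}, so (iii) holds.

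Suppose that $n\geq2$ and $A$ is abelian. Take $v_i$ as in Lemma~\ref{abelianlabel} for $i\notin I_0$, and put $v_i=0$ for $i\in I_0$. The words $(u\cdot v_i)_{i\in I}$ form the required code. The Singleton bound gives $k-r\leq k-n+1$, that is, $n\leq r+1$. Fix a $2$-dimensional subspace of $\F_q^n$. Every $v_i$ is orthogonal to at least one of its $q+1$ subspaces of dimension one, and each of these is orthogonal to $v_i$ for at most $r$ types $i$. Hence $k\leq(q+1)r$.

The converse follows from Construction~\ref{actions}, with the regular action used for empty labels and for zero columns of a generator matrix.
\end{proof}

For $r=1$ and $k=2$, Theorem~\ref{structurethm} shows that $\Gamma$ is complete bipartite or has a faithful quasiprimitive type. For larger rank it gives the following characterisation.

\begin{corollary}\label{ronecor}
A pair $(\Gamma,G)\in\mathcal G$ of rank $k\geq3$ is normal-basic if and only if either $G$ is faithful and quasiprimitive on at least $k-1$ of the $X_i$, or every $G^{X_i}$ is quasiprimitive and one of the following holds.
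\begin{itemize}
\item[(a)] $G\cong L_2$ with $A$ nonabelian, the kernels on the $X_i$ are $N_1,N_2,1,\ldots,1$ in some order, and $\Gamma=\Gamma(1,m)\oplus\Gamma(1,m')\oplus\Gamma'$ with $m,m'$ dividing $|A|$ and $(\Gamma',G)\in\mathcal Q$.
\item[(b)] $G\cong L_3$ with $A$ nonabelian, the kernels are $N_1,N_2,N_3$, and $\Gamma=\Gamma(3,|A|)$.
\item[(c)] $G\cong L_2$ with $A$ abelian, the kernels are $k$ distinct minimal normal subgroups, $k\leq|\End_G(A)|+1$, and $\Gamma=\Gamma(k,|A|)$.
\end{itemize}
\end{corollary}
\begin{proof}
A pair with $k-1$ faithful quasiprimitive types is clearly $1$-basic. So is a pair in which all the $G^{X_i}$ are quasiprimitive and any two kernels meet trivially, as happens in (a)--(c).

Conversely, take a $1$-basic pair with at most $k-2$ faithful quasiprimitive types, and apply Theorem~\ref{structurethm}. Case (i) is excluded. In case (ii), $N_1$ and $N_2$ are each intransitive on one type, and these types differ. In case (iii) we have $k=n=3$, and the labels are the three pairs. In case (iv) we have $n=2$, and any two of the $v_i$ are linearly independent because the minimum distance is at least $k-1$. Lemmas~\ref{sumlem} and~\ref{kernels} now give (a), (b) and (c) respectively.
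\end{proof}

\begin{example}\label{sharp}
Let $r\geq1$. The following choices in Construction~\ref{actions} attain the bounds in Theorem~\ref{structurethm}. In case (i), take $L$ non-simple, with $r$ empty labels. In case (ii), use each of $\{N_1\}$ and $\{N_2\}$ exactly $r$ times, and $\{N_1,N_2\}$ for the other $k-2r$ types. In case (iii), take $n=3$ and use each pair $r$ times. In case (iv), take $n=2$ and use a representative $v$ of each point of $\PG(1,q)$ exactly $r$ times.

Now let $\Gamma=\PG(r,5)\oplus\PG(r,7)$ and $G=\PSL(r+1,5)\times\PSL(r+1,7)$. This pair is flag-transitive and $r$-basic of rank $2r$. The group $G$ is not a crown-based power, and it is faithful on no type.
\end{example}

\section{Cases (iii) and (iv) of Theorem \ref{structurethm} for flag-transitive groups}\label{flagsect}

\begin{hypothesis}\label{flaghyp}
The pair $(\Gamma,G)\in\mathcal G$ is $r$-basic of rank $k>2r$, and $G=L_n$ is flag-transitive.
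\end{hypothesis}

By Lemma~\ref{sumlem}, a union of flags from different summands $\Gamma_j$ is again a flag. So under Hypothesis~\ref{flaghyp}, $G$ is transitive on any product of sets $X_i$ whose labels are distinct and non-empty.

We use two consequences of the classification of the finite simple groups.

\begin{theorem}[Guralnick and Navarro {\cite[Theorem B]{GN}}]\label{GNthm}
Let $N$ be a normal subgroup of a finite group $E$. If all the elements of some coset of $N$ are conjugate in $E$, then $N$ is soluble.
\end{theorem}

\begin{theorem}[Guralnick \cite{Gur}]\label{Gthm}
Let $T$ be a nonabelian simple group with a subgroup of index $p^c>1$, where $p$ is prime. Then $T\cong\Alt(p^c)$; or $T\cong\PSL(a,w^f)$ with $w$ prime and $p^c=(w^{af}-1)/(w^f-1)$; or $(T,p^c)$ is one of $(\PSL(2,11),11)$, $(M_{11},11)$, $(M_{23},23)$ and $(\PSU(4,2),27)$.
\end{theorem}

In this list $p^c$ is the least index of a proper subgroup of $T$, except when $(T,p^c)=(\PSL(2,7),8)$. This follows from the known minimal degrees, for which see \cite[Table 5.2.A]{KL} and \cite{Atlas}. (The other projective actions that are not of minimal degree have degrees $6$, $10$, $12$ and $15$.)

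\subsection{Nonabelian socle}

\begin{proposition}\label{notriangle}
Under Hypothesis~{\rm\ref{flaghyp}}, case {\rm(iii)} of Theorem~{\rm\ref{structurethm}} does not occur.
\end{proposition}
\begin{proof}
Suppose that it does. Number the types so that $X_1,X_2,X_3$ have labels $\{N_1,N_2\}$, $\{N_2,N_3\}$, $\{N_1,N_3\}$ respectively. Fix $x\in X_1$ and $y\in X_2$. Then $B=G_x\cap G_y$ is transitive on $X_3$. Lemma~\ref{twonormal}(b) provides isomorphisms $\varphi_x:N_1\to N_2$ and $\varphi_y:N_2\to N_3$, and an isomorphism $\varphi_z:N_1\to N_3$ for each $z\in X_3$. Put
\[
\alpha_z=\varphi_z(\varphi_x\varphi_y)^{-1}\in\Aut(N_1).
\]
For $g\in B$, the map $\varphi_x\varphi_y$ commutes with $c_g$, so $\alpha_{z^g}=c_g^{-1}\alpha_zc_g$. Hence all the $\alpha_z$ are conjugate in $\Aut(N_1)$. On the other hand, each $a\in N_1$ centralises $N_3$, so $\alpha_{z^a}=c_a^{-1}\alpha_z$. Hence the $\alpha_z$ fill a coset of $\Inn(N_1)$. By Theorem~\ref{GNthm}, $\Inn(N_1)\cong N_1$ is soluble, which is a contradiction.
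\end{proof}

\subsection{Transitive affine actions}
Let $U$ be an $\F_pH$-module. An \emph{affine $H$-space over $U$} is an $H$-set $Y$ with a regular action $y\mapsto y+u$ of $U$, such that $(y+u)^h=y^h+uh$. After choosing an origin we may identify $Y$ with $U$. The action then has the form $u\mapsto uh+\delta(h)$, where $\delta(gh)=\delta(g)h+\delta(h)$.

If $U'$ is a submodule, then the set $Y/U'$ of $U'$-orbits is an affine $H$-space over $U/U'$. Consequently a direct sum decomposition of $U$ gives a product decomposition of $Y$. Note also that a subgroup $R$ with $C_U(R)=0$ fixes at most one point of $Y$, since two fixed points differ by a fixed vector.

The first lemma is a standard vanishing argument for first cohomology.

\begin{lemma}\label{fixedpoint}
Let $Y$ be an affine $H$-space over $U$, and let $R,S\leq H$ with $[R,S]=1$. If $U$ is a semisimple $S$-module and $C_U(S)=0$, then $R$ fixes a point of $Y$.
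\end{lemma}
\begin{proof}
The image of $\F_pS$ in $\End(U)$ is a semisimple algebra. So the image of the augmentation ideal is generated by a central idempotent $\varepsilon$. Since $U(1-\varepsilon)\leq C_U(S)=0$, we have $\varepsilon=1$. Thus $\sum_{b\in S}\mu_b(b-1)$ acts as the identity for some $\mu_b\in\F_p$.

For $a\in R$ and $b\in S$, the equation $\delta(ab)=\delta(ba)$ gives $\delta(a)(b-1)=\delta(b)(a-1)$. Hence $\delta(a)=u(a-1)$ for all $a\in R$, where $u=\sum_b\mu_b\delta(b)$. So $R$ fixes $-u$.
\end{proof}

\begin{lemma}\label{monolithic}
Let $H\leq\GL(V)$ be irreducible over $\F_p$. Suppose that $H$ is transitive on an affine $H$-space $Y$ over $V^t$, where $t\geq1$. Then no non-trivial normal subgroup of $H$ fixes a point of $Y$. Moreover $H$ has a unique minimal normal subgroup, and it is nonabelian.
\end{lemma}
\begin{proof}
We have $H\neq1$ because $|Y|>1$. Let $1\neq R\unlhd H$. Then $C_V(R)=0$, and $V$ is a semisimple $R$-module by Clifford's Theorem. A fixed point of $R$ would be unique, and hence fixed by $H$, which is impossible. By Lemma~\ref{fixedpoint}, there are therefore no non-trivial normal subgroups $R,S$, equal or not, with $[R,S]=1$. The last assertion follows.
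\end{proof}

For $t=1$, the description of $H$ in the next result is essentially the affine case of Baumeister's work on factorisations of primitive groups \cite{Bau}; see also Byott \cite{Byo} for soluble point stabilisers. We need to exclude $t\geq2$ as well, and so we give a full proof. Like the argument in \cite{Byo}, it combines Clifford theory with Theorem~\ref{Gthm}.

\begin{proposition}\label{affineprop}
Under the assumptions of Lemma~{\rm\ref{monolithic}}, the following hold.
\begin{itemize}
\item[(a)] $t=1$, $V=V_1\oplus\cdots\oplus V_s$ with each $V_a\cong\F_2^3$, and $H=\GL(3,2)\wr P$ in its natural action, for some transitive $P\leq\Sym(s)$.
\item[(b)] On every affine $H$-space over $V$, either $H$ is transitive or it fixes a point.
\end{itemize}
\end{proposition}
\begin{proof}
Let $S=T_1\times\cdots\times T_s$ be the minimal normal subgroup of $H$, where the $T_a$ are isomorphic to a nonabelian simple group $T$.

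\smallskip\noindent
\emph{Step 1: decomposing $V$.}
By Clifford's Theorem, $V^t$ is a direct sum of irreducible $S$-modules, whose isomorphism types are permuted transitively by $H$. Since $S$ has no fixed point on $Y$, it has no fixed point on some affine $S$-space $Y'$ over one of these summands $U$. Suppose that two distinct factors $T_a,T_b$ act non-trivially on $U$. Each is normal in $S$, so each acts semisimply on $U$ without non-zero fixed vectors. By Lemma~\ref{fixedpoint}, $T_a$ fixes a point of $Y'$. This point is unique and so is fixed by $S$, a contradiction.

Hence exactly one simple factor acts non-trivially on $U$, and therefore on each irreducible summand. It follows that $V=V_1\oplus\cdots\oplus V_s$, where $C_{V_a}(T_a)=0$ and $T_b$ is trivial on $V_a$ for $b\neq a$. The group $H$ permutes the $V_a$ in the same way as the $T_a$. The stabiliser $H_1=N_H(T_1)$ of $V_1$ is irreducible on $V_1$, because the $H$-images of a proper $H_1$-submodule span a proper submodule of $V$.

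\smallskip\noindent
\emph{Step 2: reduction to an almost simple group.}
Write $Y=Y_1\times\cdots\times Y_s$, where $Y_a=Y/\bigoplus_{b\neq a}V_b^t$. The $H$-images of an $H_1$-orbit $\Delta_1\subseteq Y_1$ consist of one subset $\Delta_a$ of each $Y_a$, and $\prod_a\Delta_a$ is $H$-invariant. So $H_1$ is transitive on $Y_1$.

The kernel $K$ of $H_1$ on $V_1$ acts on $Y_1$ by translations. It meets $T_1$ trivially, and so centralises $T_1$. The translation vectors are therefore fixed by $T_1$, and hence are zero. Thus the irreducible group $\overline H=H_1/K\leq\GL(V_1)$ is transitive on the affine space $Y_1$ over $V_1^t$. By Lemma~\ref{monolithic}, the image of $T_1$ is its unique minimal normal subgroup. We may therefore write $T\leq\overline H\leq\Aut(T)$.

Let $|Y_1|=p^e$, so that $\overline H$ embeds in $\GL(e,p)$. The $T$-orbits on $Y_1$ have a common length $p^c>1$, and $(T,p^c)$ is listed in Theorem~\ref{Gthm}. The number $p^{e-c}$ of these orbits divides $|\overline H:T|$.

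\smallskip\noindent
\emph{Step 3: $e=c$.}
Suppose that $e>c$, so that $p$ divides $|\Out(T)|$. This excludes the four isolated cases of Theorem~\ref{Gthm}, and it forces $p=2$ if $T=\Alt(p^c)$. Let $T=\PSL(a,w^f)$, so that $|\Out(T)|$ divides $2af$. A primitive prime divisor of $w^{af}-1$ would equal $p$ and would exceed $af\geq2$, which is impossible. By Zsigmondy's Theorem \cite{Zs}, such a divisor exists unless $af=2$ and $w+1$ is a power of $2$, or $w^{af}=2^6$. In the last case $(T,p^c)=(\PSL(2,8),9)$ and $e=3$. This is impossible, since $7$ does not divide $|\GL(3,3)|$.

We are left with $p=2$, $c\geq3$, $e=c+1$, and $\overline H=\Sym(2^c)$ or $\PGL(2,2^c-1)$. Both groups have an element of order $2^c$. However $2^{c-1}\geq c+1$, so every $2$-element $g$ of $\GL(c+1,2)$ satisfies
\[
g^{2^{c-1}}-1=(g-1)^{2^{c-1}}=0.
\]
This contradiction shows that $e=c$.

\smallskip\noindent
\emph{Step 4: conclusion.}
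The group $T$ acts non-trivially on the $p^c-1$ non-zero vectors of $V_1^t$, so it has a proper subgroup of index less than $p^c$. By the remark after Theorem~\ref{Gthm}, $T\cong\PSL(2,7)$ and $|V_1|^t=8$. Since $T$ embeds in $\GL(V_1)$, we get $t=1$ and $T=\GL(V_1)=\GL(3,2)$. Thus $H$ is a subgroup of $\GL(3,2)\wr\Sym(s)$ which contains the base group $S$ and is transitive on its factors. This proves (a).

For (b), decompose an affine $H$-space $Z$ over $V$ as $Z_1\times\cdots\times Z_s$, as in Step 2. For $b\neq a$, the perfect group $T_b$ acts on $Z_a$ by translations, and hence trivially. Since $|Z_a|=8$ and $T_a$ has no proper subgroup of index less than $7$, either $T_a$ is transitive on $Z_a$ or it fixes a point. The same alternative holds for all $a$, because $H$ permutes the pairs $(T_a,Z_a)$ transitively. So either $S$ is transitive on $Z$ or it fixes a point. Such a point is unique, and is therefore fixed by $H$.
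\end{proof}

\subsection{Abelian socle}

\begin{proposition}\label{abelianflag}
Suppose that Hypothesis~{\rm\ref{flaghyp}} and case {\rm(iv)} of Theorem~{\rm\ref{structurethm}} hold. Then $(k,r)=(3,1)$, and $\Gamma$ and $G$ are as displayed in Theorem~{\rm\ref{flagthm}}.
\end{proposition}
\begin{proof}
Write $V=A$ and $G=W\rtimes H$, where $W=V^n$ and $H\leq\GL(V)$ is irreducible. For $1\leq j\leq\ell$, choose a type $i_j\in I_j$ and an $H$-epimorphism $\pi_j:W\to V$ with kernel $K_j$ (see Lemma~\ref{kernels}). For each $i\in I_j$, the rule $x+\pi_j(w)=x^w$ makes $X_i$ an affine $H$-space over $V$.

The map $\pi=(\pi_1,\ldots,\pi_\ell):W\to V^\ell$ is injective, since every minimal normal subgroup lies in some label. So the set $Y$ of $W$-orbits on $X_{i_1}\times\cdots\times X_{i_\ell}$ is an affine $H$-space over $V^\ell/\pi(W)\cong V^{\ell-n}$. Since $G$ is transitive on the product, $H$ is transitive on $Y$. By Proposition~\ref{affineprop}(a), $\ell-n\in\{0,1\}$.

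Any $n-1$ of the $K_j$ intersect non-trivially. Hence the union of any $\ell-n+1$ of the sets $I_1,\ldots,I_\ell$ contains the support of a minimal normal subgroup. Any two supports meet because $k>2r$, and so $\ell<2(\ell-n+1)$. Since $n\geq2$, this forces $n=2$ and $\ell=3$. Thus $Y$ is an affine space over $V$, and $V$ and $H$ are as in Proposition~\ref{affineprop}(a).

\smallskip\noindent
\emph{Claim}: At most one of $I_1,I_2,I_3$ contains more than one type.

\smallskip\noindent
\emph{Proof of claim}: Suppose not. We may assume that there are types $i_j'\in I_j\setminus\{i_j\}$ for $j=1,2$. Let $Z_j$ be the set of $W$-orbits on $X_{i_j}\times X_{i_j'}$. This is an affine $H$-space over the quotient of $V^2$ by its diagonal, which is isomorphic to $V$. Let $E_j\subseteq X_{i_j}\times X_{i_j'}$ be the set of incident pairs, and let $O_j$ be its image in $Z_j$. By flag-transitivity, $O_j$ is an $H$-orbit. Each $W$-orbit on $X_{i_j}\times X_{i_j'}$ is a perfect matching, so connectivity gives $|O_j|>1$.

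The group $G$ is transitive on $E_1\times X_{i_2}\times X_{i_3}$, and this set maps equivariantly to $O_1\times Y$ by
\[
((x,x'),y,z)\longmapsto\bigl((x,x')^W,\,(x,y,z)^W\bigr).
\]
The map is onto because $W$ is transitive on $X_{i_1}$. Hence $H$ is transitive on $O_1\times Y$. If $O_1=Z_1$, then $H$ is transitive on an affine space over $V^2$, contrary to Proposition~\ref{affineprop}(a). So $H$ fixes a point of $Z_1$, by Proposition~\ref{affineprop}(b). Similarly it fixes a point of $Z_2$. Taking these points as origins, we identify $O_1$ and $O_2$ with orbits of non-zero vectors in the module $V$.

Since $G$ is transitive on $E_1\times E_2$, the group $H$ is transitive on $O_1\times O_2$. As $H=\GL(3,2)\wr P$ with $P$ transitive, we can choose $u\in O_1$ and $v\in O_2$ with the same non-zero component in $V_1$. Using the first factor of the base group, we can also find $v'\in O_2$ which differs from $v$ in that component only. The number of components in which two vectors agree is an $H$-invariant of the pair. It takes different values on $(u,v)$ and $(u,v')$, and this contradiction proves the claim.

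\smallskip
We may now assume that $|I_2|=|I_3|=1$. Since $n=2$, the subgroup $K_1$ is minimal normal, and $\supp(K_1)\subseteq I_2\cup I_3$. Hence $k-r\leq2$. So $3\leq k<2(k-r)\leq4$, which gives $k=3$ and $r=1$. Finally $\Gamma=\Gamma(3,|V|)=\Gamma(3,8^s)$ by Lemma~\ref{sumlem}.
\end{proof}

\begin{example}\label{exception}
The group $\GL(3,2)$ is transitive on an affine space $Y_0$ over its natural module $\F_2^3$. This is the classical action of $\PSL(2,7)$ on eight points; explicit matrices are given in \cite[Section 4]{Byo}. Let $P\leq\Sym(s)$ be transitive. Then $H=\GL(3,2)\wr P$ is irreducible on $V=(\F_2^3)^s$, and is transitive on the affine $H$-space $Y_0^s$ over $V$.

Let $X_1$ and $X_2$ be copies of $V$ with the linear action of $H$, and let $X_3=Y_0^s$. Extend these actions to $G=(V\oplus V)\rtimes H$ by letting $(u,v)$ act as translation by $u$, $v$ and $u+v$ respectively. Each minimal normal subgroup of $G$ lies in $V\oplus V$, and is transitive on at least two of the $X_i$. So the complete multipartite pregeometry $\Gamma(3,8^s)$ on these sets gives a $1$-basic pair. The stabiliser of $(0,0)\in X_1\times X_2$ is $H$, which is transitive on $X_3$. Hence $G$ is transitive on $X_1\times X_2\times X_3$, and so is flag-transitive.
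\end{example}

\begin{proof}[Proof of Theorem \ref{flagthm}]
By Theorem~\ref{structurethm}, Hypothesis~\ref{flaghyp} holds. Proposition~\ref{notriangle} excludes case (iii), and Proposition~\ref{abelianflag} shows that case (iv) leads to the displayed pairs. Example~\ref{exception} shows that every $s$ and $P$ occurs.
\end{proof}

\end{document}
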